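# A short proof of the stability of Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissonnat, Dyer and Ghosh proved that a protected Delaunay triangulation is unchanged by small perturbations of the points or of the metric. We give a one-page proof that treats both kinds of perturbation at once and improves the constants. It uses only linear programming duality and the Poincaré–Miranda theorem. A second, independent argument shows that a $\delta$-generic set in $\mathbb R^m$ tolerates perturbations of size $\delta/(2m+2)$, with no reference to the shapes of its simplices. This improves their bound of $\delta^4/(84m\varepsilon^3)$, where $\varepsilon$ is the sampling radius, and is optimal up to a factor $1+1/m$.

## 1. Known results and new results

Let $P\subset\mathbb R^m$ be a finite set of *sites*, and let $V_p$ be the Voronoi cell of $p\in P$. We identify a simplex with its vertex set. For $\xi\ge0$ put
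$$N_\xi(x)=\{q\in P:\ |x-q|\le \operatorname{dist}(x,P)+\xi\}.$$
The Delaunay complex $\operatorname{Del}(P)$ consists of the subsets of the sets $N_0(x)$. The *star* of $Q\subseteq P$ consists of the simplices that meet $Q$, together with their faces.

A Delaunay simplex $\sigma$ is *$\delta$-protected* if it has a circumscribing sphere, with centre $c$ and radius $r$, such that $|c-q|>r+\delta$ for all $q\in P\setminus\sigma$. The inequality is strict and $P$ is finite, so we may always assume $\delta>0$. The *altitude* of a vertex is its distance from the affine hull of the other vertices. The *thickness* of a $j$-simplex, $j\ge1$, is its least altitude divided by $j$ times its diameter.

### 1.1 The theorem of Boissonnat, Dyer and Ghosh

Let $\delta\le\varepsilon$. In [1], a Delaunay $m$-simplex is called *secure* if it is $\delta$-protected, has thickness at least $\Upsilon_0$, has circumradius less than $\varepsilon$, and has all edges of length at least $\mu_0\varepsilon$.

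**Stability theorem** [1, Theorems 4.14 and 4.17]. *Let $Q\subseteq P$ lie in the interior of $\operatorname{conv}P$, and suppose that every $m$-simplex in the star of $Q$ is secure. Then the star of $Q$ is unchanged by either of the following operations.*

1. *Moving each site by at most $\Upsilon_0\mu_0\delta/18$.*
2. *Replacing the Euclidean metric by a continuous metric $d$ on $U\supseteq\operatorname{conv}P$ with $\big|d(x,y)-|x-y|\big|\le\Upsilon_0\mu_0\delta/36$, where the vertices of the star are at distance at least $2\varepsilon$ from $\partial U$.*

There are two companion results. Suppose that $\operatorname{dist}(x,P\cup\partial\operatorname{conv}P)<\varepsilon$ for all $x\in\operatorname{conv}P$. Then $P$ is *$\delta$-generic for $Q$* if $Q$ is at distance at least $4\varepsilon$ from $\partial\operatorname{conv}P$ and every Delaunay $m$-simplex meeting the star of $Q$ is $\delta$-protected. Write $\nu=\delta/\varepsilon$. Under this hypothesis:

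- the star of $Q$ is unchanged by metric perturbations of size $\nu^3\delta/(84m)$ on any $U\supseteq\operatorname{conv}P$ [1, Corollary 4.18];
- its simplices have thickness at least $\sqrt3\,\nu^2/(4m)$ [1, Theorem 3.14].

The proof of the stability theorem in [1] rests on some twenty lemmas. It controls circumcentres by singular values, a Jacobian computation and degree theory. It proves a local form of Delaunay's triangulation theorem through an analysis of boundary complexes, and it excludes new simplices by invariance of domain. It then passes from point perturbations to de Silva's relaxed Delaunay complex [8], and from there to metrics.

I know of no simpler proof, and recent applications such as [7] still invoke [1]. The closest later work is as follows.

- Boissonnat, Rouxel-Labbé and Wintraecken [4] use Sperner's lemma to compare discrete and exact Voronoi diagrams of protected nets.
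- Boissonnat, Dyer, Ghosh and Oudot [3] show that faces inherit protection, at averages of circumcentres; see also [2].
- The thickness bound in the textbook [5, Lemma 5.27], used in [6], is still quadratic in $\delta$.

### 1.2 Results

A *$\rho$-perturbation on $U\subseteq\mathbb R^m$* is a family $f=(f_q)_{q\in P}$ of continuous functions on $U$ satisfying
$$\big|f_q(x)-|x-q|\big|\le\rho .$$
Let $N_f(x)$ be the set of sites $q$ that minimise $f_q(x)$. Let $\operatorname{Del}_f(P)$ consist of the subsets of the sets $N_f(x)$, $x\in U$. Taking $f_q(x)=d(x,q)$ gives the Delaunay complex of a metric $d$. Taking $f_q(x)=|x-\tilde q|$ on $\mathbb R^m$ gives the Delaunay complex of displaced sites $\tilde q$.

Call a site $p$ *$\rho$-stable on $U$* if the following hold.

- **No simplex disappears.** For every $\rho$-perturbation $f$ on $U$, every Delaunay simplex containing $p$ belongs to $\operatorname{Del}_f(P)$.
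- **No simplex appears.** For every $x\in\mathbb R^m$ with $p\in N_{2\rho}(x)$, the set $N_{2\rho}(x)$ is a Delaunay simplex.

Since $N_f(x)\subseteq N_{2\rho}(x)$, such a site has the same star in $\operatorname{Del}_f(P)$ as in $\operatorname{Del}(P)$. Stability for $\rho$ implies stability for all smaller values.

Call a *site* $\delta$-protected if it lies in the interior of $\operatorname{conv}P$ and all Delaunay $m$-simplices containing it are $\delta$-protected.

**Theorem 1.** *Let $0<\delta\le\varepsilon$ and $\lambda>0$, and let $p$ be a $\delta$-protected site. Suppose that every Delaunay $m$-simplex containing $p$ has circumradius at most $\varepsilon$ and altitudes at least $m\lambda$. Then $p$ is $\rho$-stable on every $U$ containing the open ball $B(p,2\varepsilon)$, for*
$$\rho=\frac{\lambda\delta}{12\varepsilon}.$$

Secure simplices satisfy these hypotheses with $\lambda=\Upsilon_0\mu_0\varepsilon$. Applying Theorem 1 to each $p\in Q$ therefore gives **both parts of the stability theorem, with $12$ in place of $18$ and $36$**. The statement that no simplex appears also contains the result on relaxed Delaunay complexes [1, Corollary 4.15].

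The next two theorems strengthen the companion results. They are not needed for Theorem 1.

**Theorem 2.** *Suppose that $p$ and its Delaunay neighbours are $\delta$-protected sites. Then $p$ is $\rho$-stable on every $U$ containing the Voronoi cells of these sites, for*
$$\rho=\frac{\delta}{2m+2}.$$

**Theorem 3.** *Under the hypothesis of Theorem 2, let $\sigma$ be a Delaunay $m$-simplex containing $p$. Its altitudes exceed $\delta/(m+1)$. If its circumradius and $\delta$ are at most $\varepsilon$, its altitudes also exceed $\sqrt3\,\delta^2/(2\varepsilon)$.*

What is new is the proof of Theorem 1, and the bounds linear in $\delta$ in Theorems 2 and 3. No result of [1]–[8] is used. Besides elementary facts about polytopes [11], we use two classical forms of Brouwer's theorem, the first for Theorem 1 and the second for Theorem 2.

**Poincaré–Miranda** [9]. *Continuous functions $F_1,\dots,F_m$ on $[-\eta,\eta]^m$ have a common zero if each $F_i$ is negative on the face $x_i=-\eta$ and positive on the face $x_i=\eta$.*

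**Knaster–Kuratowski–Mazurkiewicz (KKM)** [10]. *Let $\Delta=\{(a_v)_{v\in\sigma}: a_v\ge0,\ \sum a_v=1\}$. Closed sets $A_v\subseteq\Delta$, $v\in\sigma$, have a common point if every $a\in\Delta$ lies in some $A_v$ with $a_v>0$.*

The idea of finding a perturbed circumcentre by a topological argument is in [1], where it is credited to Cohen-Steiner.

## 2. The Voronoi cell of a protected site

Let $p$ be a $\delta$-protected site and take it as the origin. Its cell $V_p$ is defined by the affine inequalities
$$g_q(x):=|x-q|^2-|x|^2=|q|^2-2\langle q,x\rangle\ \ge\ 0,\qquad q\in P.$$
The cell is bounded because $p$ is interior to $\operatorname{conv}P$.

At a vertex $c$ of $V_p$ the tight inequalities have rank $m$. So $N_0(c)$ contains a nondegenerate $m$-simplex $\sigma\ni p$. Its unique circumcentre is $c$, and protection forces $N_0(c)=\sigma$. Thus $V_p$ is a simple polytope, and we have three facts.

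**(V1)** *The vertices of $V_p$ are the circumcentres of the Delaunay $m$-simplices containing $p$. These simplices are nondegenerate, and every Delaunay simplex containing $p$ is a face of one of them.* Indeed, a Delaunay simplex containing $p$ determines a nonempty face of $V_p$, and this face has a vertex.

**(V2)** *Every $y\in\mathbb R^m$ is a nonnegative combination of the vectors in $\sigma\setminus p$, for some Delaunay $m$-simplex $\sigma\ni p$.* This is linear programming duality at a vertex that maximises $\langle y,\cdot\rangle$ on $V_p$.

**(V3)** *For every Delaunay $m$-simplex $\sigma\ni p$ and every $v\in\sigma\setminus p$, there is a Delaunay $m$-simplex $\sigma^v$ with $\sigma^v\cap\sigma=\sigma\setminus v$.* Follow the edge of $V_p$ obtained by releasing the constraint $g_v=0$ to its other end.

## 3. Proof of Theorem 1

Keep $p=0$ and put $\eta=\lambda\delta/2=6\rho\varepsilon$. Throughout, $\sigma$ denotes a Delaunay $m$-simplex containing $p$, with circumcentre $c$ and circumradius $r$, and $v$ ranges over $\sigma\setminus p$. An altitude is at most $2r$, so $\lambda\le2r\le2\varepsilon$. Hence $2\rho\le\lambda/6\le\varepsilon/3$.

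We need two observations. First, if $y=\sum_v\beta_vv$, then $y$ is at distance at least $|\beta_v|\,m\lambda$ from the hyperplane of the facet opposite $v$ (compare [1, Lemma 2.4]). This hyperplane contains $0$, so $|\beta_v|\le|y|/(m\lambda)$ and
$$\sum_v|\beta_v|\le |y|/\lambda. \tag{1}$$

Second, let $|x|\le5\varepsilon/4$. If $|x-q|$ and $|x|$ differ by at most $2\rho$, then $|g_q(x)|\le2\rho\,(5\varepsilon/2+\varepsilon/3)<\eta$. So for such $x$,
$$g_q(x)\ge\eta\ \Rightarrow\ |x-q|>|x|+2\rho,\qquad\quad g_q(x)\le-\eta\ \Rightarrow\ |x-q|<|x|-2\rho. \tag{2}$$

**Step 1: a box around each circumcentre.** The $m$ functions $g_v(z)=-2\langle v,z-c\rangle$ are affine coordinates on $\mathbb R^m$. Let $K_\sigma$ be the box on which $|g_v|\le\eta$ for all $v$. For $z\in K_\sigma$ write $z-c=\sum_v\beta_vv$. By (1),
$$2|z-c|^2=-\sum_v\beta_v\,g_v(z)\le\eta\,|z-c|/\lambda,$$
so $|z-c|\le\delta/4$. In particular $|z|\le5\varepsilon/4$, so $z\in U$ and (2) applies at $z$. By protection,
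$$g_q(z)>(r+3\delta/4)^2-(r+\delta/4)^2>r\delta\ge\eta\qquad\text{for }z\in K_\sigma,\ q\in P\setminus\sigma. \tag{3}$$

**Step 2: no simplex disappears.** Let $f$ be a $\rho$-perturbation on $U$. By (2), the function $f_v-f_p$ is positive on the face $g_v=\eta$ of $K_\sigma$ and negative on the face $g_v=-\eta$. By Poincaré–Miranda, there is $z\in K_\sigma$ with $f_v(z)=f_p(z)$ for all $v$. By (3) and (2), $f_q(z)>f_p(z)$ for $q\notin\sigma$. Hence $N_f(z)=\sigma$. By (V1), this accounts for every Delaunay simplex containing $p$.

**Step 3: no simplex appears.** Let $\tau=N_{2\rho}(x)$ contain $p$. For all sites $q$ we have $|x-q|\ge|x|-2\rho$, and therefore $-g_q(x)\le4\rho|x|$. Use (V2) to write $x=\sum_v\beta_vv$ with $\beta_v\ge0$. By (1),
$$2|x|\,(|x|-\varepsilon)\le2\langle x,x-c\rangle=-\sum_v\beta_v\,g_v(x)\le4\rho|x|^2/\lambda\le|x|^2/3 .$$
Thus $|x|\le6\varepsilon/5$. Now (2) gives $g_q(x)>-\eta$ for all $q\in P$, and $g_q(x)<\eta$ for $q\in\tau$.

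Use (V2) again to choose a possibly different $\sigma$ such that
$$\sum_{q\in\tau}q=\sum_v\gamma_vv,\qquad\gamma_v\ge0. \tag{4}$$
Let $z\in K_\sigma$ be the point with coordinates $g_v(z)=\min\{g_v(x),\eta\}$. The linear form $L=2\langle\,\cdot\,,x-z\rangle$ satisfies $L(q)=g_q(z)-g_q(x)$ for every site $q$. Therefore $L\le0$ on $\sigma$ and $L=0$ on $\tau\cap\sigma$. By (3), $L>0$ on $\tau\setminus\sigma$. Applying $L$ to (4) gives
$$\sum_{q\in\tau\setminus\sigma}L(q)=\sum_v\gamma_vL(v)\le0 .$$
Hence $\tau\setminus\sigma$ is empty, and $\tau$ is a face of the Delaunay simplex $\sigma$. ∎

This completes the proof of the stability theorem. The remaining sections concern the companion results.

## 4. Proof of Theorem 2

Put $\xi=2\rho=\delta/(m+1)$. As in [2, 3], we average circumcentres. Weighting them according to their radii removes all dependence on sampling parameters.

**Lemma.** *Let $u$ be a $\delta$-protected site. Let $\sigma_0,\dots,\sigma_m$ be Delaunay $m$-simplices containing $u$, not necessarily distinct, with circumcentres $c_i$ and circumradii $r_i$. Let $x$ be the centre of mass of the points $c_i$ with masses $t_i/(2r_i+\delta)$, where $0\le t_i\le1$. If $t_j=1$, then $N_\xi(x)\subseteq\sigma_j$.*

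*Proof.* Take $u$ as the origin, define $g_q$ as in Section 2, and let $M$ be the total mass. Since $|c_i|=r_i$, the triangle inequality gives
$$M(2|x|+\delta)\le\sum_i t_i\le m+1.$$
Let $q\notin\sigma_j$. The affine function $g_q$ is nonnegative at every $c_i$ and exceeds $\delta(2r_j+\delta)$ at $c_j$. Hence
$$g_q(x)>\delta/M\ge\xi\,(2|x|+\delta)\ge(|x|+\xi)^2-|x|^2 .$$
Thus $|x-q|>|x-u|+\xi$, and $q\notin N_\xi(x)$. ∎

**No simplex appears.** Let $W$ be the union of the Voronoi cells of $p$ and its neighbours. By Carathéodory's theorem, each $y\in W$ is a convex combination of $m+1$ vertices of one of these cells. Scale the masses so that $\max_i t_i=1$. The lemma then shows that $N_\xi(y)$ is a Delaunay simplex.

It remains to show that $p\in N_\xi(x)$ implies $x\in W$. By the triangle inequality, $p\in N_\xi(y)$ for every $y$ on the segment $[p,x]$. If this segment left $W$, it would contain a point $y\in W\cap V_q$, where $q$ is neither $p$ nor a neighbour of $p$. The Delaunay simplex $N_\xi(y)$ would then contain both $p$ and $q$, a contradiction.

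**No simplex disappears.** Let $f$ be a $\rho$-perturbation on $U$, and let $\sigma\ni p$ be a Delaunay $m$-simplex. All its vertices are $\delta$-protected sites, so (V3) provides $\sigma^v$ for every $v\in\sigma$. For $a\in\Delta$, let $x(a)$ be the centre of mass of the circumcentres of $\sigma$ and of all the $\sigma^v$. The masses are those of the lemma, with
$$t=1\ \text{ for }\sigma,\qquad t=1-\frac{a_v}{\max_{w}a_w}\ \text{ for }\sigma^v .$$
The point $x(a)$ depends continuously on $a$.

If $a_u$ is a largest coordinate, then $\sigma^u$ has mass zero, and the other $m+1$ simplices all contain $u$. So $x(a)\in V_u\subseteq U$, and the lemma applies. It shows that $N_\xi(x(a))$ lies in $\sigma$, and also in $\sigma^v$ whenever $a_v=0$. Hence
$$\emptyset\ne N_f(x(a))\subseteq N_\xi(x(a))\subseteq\{v\in\sigma:a_v>0\}.$$
By KKM, the closed sets $A_v=\{a:v\in N_f(x(a))\}$ have a common point. Thus $\sigma\in\operatorname{Del}_f(P)$, which suffices by (V1). ∎

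**Sharpness.** For $m\ge2$, the denominator $2m+2$ cannot be replaced by any number less than $2m$.

Take a unit vector $e$, and unit vectors $u_1,\dots,u_m$ forming a regular simplex centred at $0$ in $e^\perp$. Let
$$Z_t=\{e,-e\}\cup\{(1+t)u_i:1\le i\le m\}.$$
Add a fixed finite set of sites outside the closed unit ball. Choose it dense enough in a large ball that $e$ and its neighbours are interior sites. Choose it also generically, so that at $t=0$ no $m+1$ sites lie in a hyperplane and $Z_0$ is the only cospherical set of $m+2$ sites. As $t\downarrow0$, the Delaunay $m$-simplices not contained in $Z_t$ then have protection bounded away from zero.

For any $c$ and $r$, the mean of $|x-c|^2-r^2$ over the points $(1+t)u_i$ exceeds its mean over $\pm e$ by $2t+t^2$. So, for small $t>0$, the Delaunay $m$-simplices in $Z_t$ are those that omit one point $q=(1+t)u_i$. Their circumspheres satisfy $|q-c|^2-r^2=m(2t+t^2)$ and $r\to1$. The hypothesis of Theorem 2 therefore holds at $e$ with $\delta=(m+o(1))t$. Yet radial moves of length $t/2$ put all $m+2$ points of $Z_t$ on an empty sphere, which changes the star of $e$.

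## 5. Proof of Theorem 3

**The linear bound.** In [1], stability is deduced from thickness. Here we argue in the opposite direction.

Suppose that $\sigma$ has an altitude $D\le\delta/(m+1)=2\rho$. Move its vertices by $D/2$ onto the hyperplane $H$ that perpendicularly bisects this altitude. Since $p$ is interior, there is a site $q\notin\sigma$. Move it slightly, if necessary, so that it is off $H$. This defines a $\rho$-perturbation $f$ on $\mathbb R^m$, and Theorem 2 gives a point $x$ with $\sigma\subseteq N_f(x)$.

Slide $x$ normally to $H$, in the direction of the side containing $q$. The displaced vertices of $\sigma$ remain equidistant from $x$, and eventually $q$ is closer than they are. At some moment, therefore, $N_f(x)\supsetneq\sigma$. This is a simplex at $p$ with at least $m+2$ vertices, contradicting Theorem 2 and (V1).

**The quadratic bound.** We compare adjacent circumcentres, as in [4, Lemma C.3]. Let $v\in\sigma$ have altitude $D$, and let $u\in\sigma\setminus v$. Let $c$ and $c'$ be the circumcentres of $\sigma$ and $\sigma^v$, and let $r'$ be the circumradius of $\sigma^v$. Then $|u-v|\ge|c'-v|-r'>\delta$. So all edges of $\sigma$ are longer than $\delta$, which settles the case $m=1$.

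For $m\ge2$, write $\delta/2=\varepsilon\sin\theta$ with $0<\theta\le\pi/6$. The facet $\sigma\setminus v$ has circumradius $R>\varepsilon\sin\theta$. The points $c$ and $c'$ lie on the normal line through its circumcentre, at distances $h\le\varepsilon\cos\theta$ and $h'$ from that point. Along this line the affine function $|x-v|^2-|x-u|^2$ has slope $\pm2D$. It vanishes at $c$ and exceeds $\delta(2r'+\delta)$ at $c'$. Hence
$$D\,(h+h')>\delta\,(r'+\delta/2).$$
By Cauchy–Schwarz, $r'=\sqrt{h'^2+R^2}\ge h'\sin2\theta+R\cos2\theta$. Therefore
$$r'+\delta/2\ \ge\ h'\sin2\theta+\varepsilon\sin\theta\,(1+\cos2\theta)\ =\ (h'+\varepsilon\cos\theta)\sin2\theta .$$
It follows that $D>\delta\sin2\theta\ge\sqrt3\,\delta^2/(2\varepsilon)$. ∎

## 6. Consequences for $\delta$-generic sets

**Corollary.** *Let $P$ be $\delta$-generic for $Q$, with $\nu=\delta/\varepsilon\le1$. Then the star of $Q$ is unchanged by point perturbations of size $\delta/(2m+2)$, and by metric perturbations of that size on any $U\supseteq\operatorname{conv}P$. Its simplices of positive dimension have thickness at least*
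$$\max\left\{\frac{\sqrt3\,\nu^2}{4m},\ \frac{\nu}{2m(m+1)}\right\}.$$

*Proof.* If a site $u$ is at distance at least $2\varepsilon$ from $\partial\operatorname{conv}P$, then $V_u\subset B(u,\varepsilon)$. Otherwise, by convexity, $V_u$ would contain a point at distance exactly $\varepsilon$ from $u$. That point would lie in $\operatorname{conv}P$, at distance at least $\varepsilon$ from $P\cup\partial\operatorname{conv}P$, contrary to the sampling condition.

Apply this first to $p\in Q$. The Delaunay $m$-simplices at $p$ have circumradius less than $\varepsilon$, so the neighbours of $p$ are within $2\varepsilon$ of $p$. The same observation therefore applies to them. Thus $p$ and its neighbours are $\delta$-protected sites whose cells lie in $\operatorname{conv}P$, and Theorems 2 and 3 apply. The thickness bound follows because diameters are less than $2\varepsilon$ and altitudes do not decrease on passing to a face. ∎

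This contains Corollary 4.18 and Theorem 3.14 of [1].
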